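\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Pc}{\mathfrak{P}_c(\Omega)}

\title{A Least Squares Proof of the Robust Bipolar Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Langner and Svindland characterized the sets of non-negative random variables which equal their bipolar under an arbitrary, possibly non-dominated, family of probability measures. This note proves their theorem in full generality by solving one least squares problem, whose residual is the required dual element. The proof uses only the parallelogram identity and elementary integration theory. It needs no bipolar theorem for dominated models, no Hahn--Banach theorem, and no comparison of notions of closedness. \\
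{\bf Keywords:} bipolar theorem, non-dominated models, sensitivity, least squares \\
{\bf MSC2020:} 46A20, 46E30, 46N30, 91G80
\end{abstract}

\section{Introduction}

Brannath and Schachermayer \cite{BS1999} proved that, over a probability space $(\Omega,\mathcal F,P)$, the bipolar of a non-empty set of non-negative random variables is its convex, solid hull, closed in probability. By Kupper and Svindland \cite[Corollary~2.7]{KS2011}, bounded dual elements suffice. When $P$ is replaced by a family $\cP$ of probability measures, bipolar theorems under additional hypotheses were obtained in \cite{BK2019}, \cite{GM2020}, and \cite{LMS2022}. The general case is due to Langner and Svindland \cite[Theorem~6.1]{LS}: the bipolar is the smallest superset which is convex, solid, sequentially order closed, and $\cP$-sensitive. The last property, which appears earlier in \cite{MMS2018}, says that membership can be tested under one probability measure at a time.

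The purpose of this note is to give a simpler proof of that theorem. The proof in \cite{LS}, the only one known to us in this generality, maps the set into the space $L^0_Q$ for each relevant measure $Q$. It shows that the image is solid and closed in probability (\cite[Lemma~4.6 and Theorem~4.8]{LS}, the latter resting on several further lemmas). It then invokes the theorem of \cite{KS2011} for the image and lifts the resulting representations back (\cite[Theorem~3.7]{LS}). The dual elements thus come from the dominated theorem, which requires a proof of its own.

We replace all of these steps by one observation. Given a bounded $X\geq 0$ and a measure $Q$, minimize $E_Q[(X-Y)^2]$ over the elements $Y$ of the set. By solidity, a minimizing sequence can be kept between $0$ and $X$. If it minimizes fast enough, its pointwise limit inferior $Y^*$ is a minimizer which belongs to the set itself. The residual $Z=X-Y^*$ is then bounded and non-negative, so it is an admissible dual element up to scaling. If $X$ lies in the bipolar, testing $X$ against $Z$ gives $E_Q[Z^2]\leq 0$. Hence $X=Y^*$ under $Q$, and sensitivity concludes the proof.

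The individual tools are classical. The parallelogram argument and the first order condition are those of the textbook projection theorem, see, e.g., \cite[Section~2.8]{LL2001}. Obtaining a dual element from a first order condition is familiar in mathematical finance, for instance from \cite{R1994}. That a solid set which is closed under increasing limits is closed under $\liminf$ is noted in \cite[Section~2]{BK2019}. Reduction to bounded variables is used by Gao and Munari \cite{GM2020}, who derive the theorem of \cite{BS1999} and a robust version from the locally convex bipolar theorem. Truncation followed by separation in an auxiliary Lebesgue space is also the classical route to the Lorentz--Luxemburg theorem \cite[Chapter~1, Theorem~2.7]{BeSh1988}, an older relative of the dominated case. Our contribution is to carry out the projection directly in the quasi-sure space, where it gives the robust theorem in one step.

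Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:nec} checks the necessary conditions, Section~\ref{sec:near} solves the least squares problem, and Section~\ref{sec:main} states and proves the theorem. In Section~\ref{sec:appl}, other choices of dual elements and the dominated theorems are obtained as corollaries.

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Basics}

We use the notation of \cite{LS}. Let $\cP$ be a non-empty set of probability measures on a measurable space $(\Omega,\mathcal F)$, and put $c[A]:=\sup_{P\in\cP}P[A]$. Events with $c[A]=0$ are called polar, and quasi surely (q.s.)\ means outside a polar event. The probability measures vanishing on all polar events form the set $\Pc$.

Let $L^0_c$ be the space of real-valued random variables modulo q.s.\ equality, and write $X\preccurlyeq Y$ if $X\leq Y$ q.s. Its positive cone is $L^0_{c+}$, and $L^\infty_{c+}$ consists of those $X\in L^0_{c+}$ which are q.s.\ bounded by a constant. For $Q\in\Pc$, expectations under $Q$ and $Q$-a.s.\ statements do not depend on the choice of representatives.

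A sequence $(X_n)\subseteq L^0_c$ \emph{converges in order} to $X\in L^0_c$ if $|X_n-X|\preccurlyeq V_n$ for some decreasing sequence $(V_n)$ with infimum $0$ in $L^0_c$. A set $\cD\subseteq L^0_{c+}$ is \emph{sequentially order closed} if it contains the limits of its order convergent sequences. It is \emph{solid} if $0\preccurlyeq X\preccurlyeq Y\in\cD$ implies $X\in\cD$.

Countable unions of polar events are polar, so the infimum of a sequence in $L^0_{c+}$ is the class of the pointwise infimum of its representatives. The condition on $(V_n)$ therefore just means $V_n\downarrow 0$ q.s. For $X_n,X\in L^0_c$ this gives
\begin{equation}\label{eq:order}
X_n\uparrow X\ \text{q.s.}\quad\Longrightarrow\quad X_n\to X\ \text{in order}\quad\Longrightarrow\quad X_n\to X\ \text{q.s.},
\end{equation}
with $V_n:=X-X_n$ for the first implication. Nothing else about order convergence will be used.

\subsection{$\cP$-sensitive Sets}

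\begin{defi}\label{def:sens}
A non-empty set $\cQ\subseteq\Pc$ is a \emph{reduction set} for $\cD\subseteq L^0_{c+}$ if every $X\in L^0_{c+}$ satisfies
\begin{equation}\label{eq:sens}
\big(\forall Q\in\cQ\ \exists Y\in\cD\ \ Q[X=Y]=1\big)\quad\Longrightarrow\quad X\in\cD.
\end{equation}
In this case $\cD$ is called \emph{$\cP$-sensitive with reduction set $\cQ$}. If no reduction set is named, $\cQ=\Pc$ is meant.
\end{defi}

\begin{rem}
We take $L^0_{c+}$ as the ambient set in \eqref{eq:sens}. This is the property verified in the proof of \cite[Proposition~3.4]{LS}, and it is the definition given in \cite{LS2026}. In \cite[Definition~2.9]{LS}, $X$ ranges over all of $L^0_c$ instead. The two versions agree if $\cQ$ and $\cP$ have the same polar events, in particular for $\cQ=\Pc$, because the premise of \eqref{eq:sens} then forces $0\preccurlyeq X$. Otherwise some non-polar event $A$ is null for all $Q\in\cQ$. Changing an element of $\cD$ to $-1$ on $A$ then shows that no non-empty $\cD\subseteq L^0_{c+}$ satisfies the $L^0_c$ version. For such $\cQ$, \cite[Theorem~6.1]{LS} must therefore be read with Definition~\ref{def:sens}.
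\end{rem}

\section{Necessary Conditions for a Bipolar Representation}\label{sec:nec}

We begin with the easy direction, cf.\ \cite[Corollary~3.6]{LS}.

\begin{prop}\label{prop:nec}
Let $\emptyset\neq\cQ\subseteq\Pc$ and $\mathcal K\subseteq\cQ\times L^0_{c+}$. Then
\[
\mathcal B:=\{X\in L^0_{c+}\colon \forall (Q,Z)\in\mathcal K\ \ E_Q[ZX]\leq 1\}
\]
is convex, solid, sequentially order closed, and $\cP$-sensitive with reduction set $\cQ$.
\end{prop}

\begin{proof}
Convexity and solidity are clear. Closedness follows from \eqref{eq:order} and Fatou's lemma. Suppose that $X\in L^0_{c+}$ satisfies the premise of \eqref{eq:sens} for $\mathcal B$, and let $(Q,Z)\in\mathcal K$. Then $X=Y$ $Q$-a.s.\ for some $Y\in\mathcal B$, so $E_Q[ZX]=E_Q[ZY]\leq 1$. Hence $X\in\mathcal B$.
\end{proof}

\section{Least Squares under Uncertainty}\label{sec:near}

\begin{lem}\label{lem:near}
Let $\cD\subseteq L^0_{c+}$ be non-empty, convex, solid, and sequentially order closed. For every $X\in L^\infty_{c+}$ and $Q\in\Pc$ there is $Y^*\in\cD$ such that $Z:=X-Y^*$ belongs to $L^\infty_{c+}$ and
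\begin{equation}\label{eq:foc}
\forall Y\in\cD\quad E_Q[ZY]\leq E_Q[ZY^*].
\end{equation}
\end{lem}

\begin{proof}
Let $F(Y):=E_Q[(X-Y)^2]$ and $d:=\inf_{\cD}F$, which is finite as $0\in\cD$. Choose $Y_n\in\cD$ with $F(Y_n)\leq d+4^{-n}$. Since $Y_n\wedge X\in\cD$ and $F(Y_n\wedge X)\leq F(Y_n)$, we may assume $Y_n\preccurlyeq X$. The variables $\inf_{k\geq n}Y_k$ lie in $\cD$ by solidity, and they increase q.s.\ to
\[
Y^*:=\liminf_{n\to\infty}Y_n\preccurlyeq X.
\]
Thus $Y^*\in\cD$ by \eqref{eq:order}, and $0\preccurlyeq Z\preccurlyeq X$.

The parallelogram identity and the convexity of $\cD$ give
\[
E_Q[(Y_{n+1}-Y_n)^2]=2F(Y_n)+2F(Y_{n+1})-4F\Big(\frac{Y_n+Y_{n+1}}{2}\Big)\leq 4^{1-n}.
\]
Hence $E_Q[\sum_n|Y_{n+1}-Y_n|]\leq\sum_n 2^{1-n}<\infty$. So $(Y_n)$ converges $Q$-a.s., necessarily to $Y^*$, and $F(Y^*)=d$ by bounded convergence.

For bounded $Y\in\cD$ and $t\in(0,1]$, convexity of $\cD$ now yields
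\[
0\leq\frac{F(Y^*+t(Y-Y^*))-F(Y^*)}{t}=-2E_Q[Z(Y-Y^*)]+tE_Q[(Y-Y^*)^2].
\]
Letting $t\downarrow 0$ proves \eqref{eq:foc} for bounded $Y$. For arbitrary $Y\in\cD$, apply this to $Y\wedge n\in\cD$ and use monotone convergence.
\end{proof}

The sequence $(Y_n)$ need not converge under measures other than $Q$. This does no harm, since its limit inferior is defined quasi surely and lies in $\cD$ in any case.

\section{The Bipolar Theorem in $L^0_{c+}$}\label{sec:main}

\begin{thm}[{Langner and Svindland \cite[Theorem~6.1]{LS}}]\label{thm:main}
For non-empty sets $\cC\subseteq L^0_{c+}$ and $\cQ\subseteq\Pc$ define
\begin{align*}
\cC^\circ_\cQ&:=\{(Q,Z)\in\cQ\times L^\infty_{c+}\colon\forall X\in\cC\ \ E_Q[ZX]\leq 1\},\\
\cC^{\circ\circ}_\cQ&:=\{X\in L^0_{c+}\colon\forall (Q,Z)\in\cC^\circ_\cQ\ \ E_Q[ZX]\leq 1\}.
\end{align*}
Among the subsets of $L^0_{c+}$ which contain $\cC$ and are convex, solid, sequentially order closed, and $\cP$-sensitive with reduction set $\cQ$, there is a smallest one, namely $\cC^{\circ\circ}_\cQ$. Consequently, $\cC=\cC^{\circ\circ}_\cQ$ holds exactly when $\cC$ has these four properties.
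\end{thm}

\begin{proof}
The set $\cC^{\circ\circ}_\cQ$ contains $\cC$ by definition and has the four properties by Proposition~\ref{prop:nec}. Let $\cD\supseteq\cC$ have them as well, and let $X\in\cC^{\circ\circ}_\cQ$. We must show $X\in\cD$. Since $X\wedge n\in\cC^{\circ\circ}_\cQ$ and $X\wedge n\uparrow X$, by \eqref{eq:order} we may assume that $X$ is bounded.

Fix $Q\in\cQ$, and take $Y^*\in\cD$ and $Z=X-Y^*$ from Lemma~\ref{lem:near}. For every real $s>E_Q[ZY^*]$, \eqref{eq:foc} shows that $(Q,Z/s)\in\cC^\circ_\cQ$, whence $E_Q[ZX]\leq s$. Therefore
\[
E_Q[(X-Y^*)^2]=E_Q[ZX]-E_Q[ZY^*]\leq 0,
\]
that is, $Q[X=Y^*]=1$. As $Q\in\cQ$ was arbitrary, \eqref{eq:sens} gives $X\in\cD$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Other Classes of Dual Elements}

The following variants are \cite[Theorem~6.4]{LS} and the first assertion of \cite[Corollary~6.5]{LS}.

\begin{cor}\label{cor:dual}
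The set $\cC^{\circ\circ}_\cQ$ does not change if $L^\infty_{c+}$ is replaced by $L^0_{c+}$ in the definition of $\cC^\circ_\cQ$. For $\cQ=\Pc$, it consists of those $X\in L^0_{c+}$ such that $\int X\,d\mu\leq 1$ for every finite measure $\mu$ which vanishes on polar events and satisfies $\sup_{Y\in\cC}\int Y\,d\mu\leq 1$.
\end{cor}

\begin{proof}
The enlarged polar defines a subset of $\cC^{\circ\circ}_\cQ$ which contains $\cC$ and has the four properties by Proposition~\ref{prop:nec}. By Theorem~\ref{thm:main}, this subset is all of $\cC^{\circ\circ}_\cQ$. For the second claim, note that the measures $Z\,dQ$ with $(Q,Z)\in\Pc\times L^\infty_{c+}$ are exactly the finite measures vanishing on polar events. Constant $Z$ already produce all of them.
\end{proof}

\subsection{The Dominated Bipolar Theorems of \cite{BS1999} and \cite{KS2011}}

Since the dominated bipolar representations were not used above, we obtain a proof of them too.

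\begin{cor}
Let $\cP=\cQ=\{P\}$ and $\emptyset\neq\cC\subseteq L^0_{c+}$. The bipolar of $\cC$, formed with bounded or with arbitrary non-negative dual elements, is the smallest convex and solid subset of $L^0_{c+}$ which contains $\cC$ and is closed in probability.
\end{cor}

\begin{proof}
The two bipolars agree by Corollary~\ref{cor:dual}. They are convex and solid, contain $\cC$, and are closed in probability by Fatou's lemma along a.s.\ convergent subsequences. Every subset of $L^0_{c+}$ has the reduction set $\{P\}$, and a set which is closed in probability is sequentially order closed by \eqref{eq:order}. Minimality therefore follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
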